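\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\val}{\mathfrak v}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

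\title{Toric degenerations with and without valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bossinger gave a sufficient condition for the toric degeneration of a full-rank valuation to be realized by a prime cone of a tropical variety. We give a necessary and sufficient condition that assumes neither a valuation nor a torus action on the family: the limit of one fixed hypersurface has to contain the toric boundary. We then determine the polytopes for which the special fibre can always be realized tropically. They are those of dimension at most one and those without Demazure roots. Every Grassmannian of dimension at least two degenerates to infinitely many normal toric varieties that no valuation produces. Finally, in every dimension at least two we construct a projective variety that has a toric degeneration, although none of its projective embeddings has a maximal prime cone.
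\end{abstract}

\section{Introduction}

A toric degeneration of a projective variety $X=\Proj A$ is a flat family over $\mathbb A^1$ that is trivial with fibre $X$ away from the origin and has a toric variety, not necessarily normal, as special fibre. We work with polarized families over $\C$ and record them as $\C[t]$-subalgebras $R\subset A[t^{\pm1}]$ for which $R/tR$ is a semigroup algebra $\C[S]$ (Definition~\ref{def:deg}). Each form $f\in A$ has a \emph{limit} $\lim f\in\C[S]$, which cuts out the limit of the hypersurface $\{f=0\}$.

Tropical geometry supplies such families. If $A=\C[x_1,\dots,x_r]/I$, a weight vector in the relative interior of a maximal prime cone of $\trop(I)$ defines a Gr\"obner degeneration with toric special fibre. We call these degenerations \emph{tropical}.

\begin{example}
Let $A=\C[x,y]$ and $R=\C[t][x,t^{-2}(y-tx)]$. The special fibre is a polynomial ring, but the limit of every form is a scalar multiple of a power of $x$. In a Gr\"obner degeneration the limits span the special fibre, so $R$ is not tropical.
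\end{example}

\subsection{Background and motivation}

Let $\val$ be a full-rank valuation on $A$, and let $M_\val$ be the matrix of the values of the generators. The central theorem of Bossinger's thesis \cite{Bos18} says that if $\init_{M_\val}(I)$ is prime, then the generators form a Khovanskii basis and the degeneration of $\val$ is tropical. The form given in \cite{Bos21} makes explicit that $M_\val$ must have full rank, and adds the converse. Kaveh and Manon \cite{KM19} attach a valuation to every maximal prime cone. Kaveh, Manon and Murata \cite{KMM} show that every $\C^*$-equivariant toric degeneration comes from a valuation.

These results start from a valuation, a prime cone or a $\C^*$-action. None of them is part of the definition of a toric degeneration in \cite{Bos18}, and the survey \cite[\S3.3]{Bos23} raises the first of the following questions.

\begin{question}\label{q1}
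Which toric degenerations are tropical?
\end{question}

One may be content with realizing the special fibre. We call $X_0$ a \emph{tropical limit} of $X$ if it is isomorphic to the special fibre of a tropical degeneration of some graded domain $A$ with $\Proj A\cong X$. All polarizations and all presentations are allowed here.

\begin{question}\label{q2}
When is the special fibre of a toric degeneration of $X$ a tropical limit of $X$?
\end{question}

\begin{question}\label{q3}
If $X$ has a toric degeneration, does it have at least one tropical limit?
\end{question}

Two facts from K-stability bear on Question~\ref{q2}. If the special fibre has reductive automorphism group, Luna's slice theorem provides an equivariant family with the same fibres, see \cite{Don12}. On the other hand, the Markov planes $\PP(a^2,b^2,c^2)$ are degenerations of $\PP^2$ \cite{HP10}, and only those on the Fibonacci branch occur in equivariant families, see \cite{ABB} and the introduction of \cite{HKW}.

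\subsection{Results}

Our first theorem answers Question~\ref{q1}. Demazure roots are recalled in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:crit}
Let $R$ be a toric degeneration of a graded domain $A$ of Krull dimension $d$. The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is tropical.
\item For some identification $R/tR=\C[S]$, the limit of some form vanishes on the toric boundary, that is, all its exponents lie in the interior of $\cone(S)$.
\item For some identification $R/tR=\C[S]$, the Newton polytope of the limit of some form has a vertex that lies on no facet of $\cone(S)$ with a Demazure root.
\item There are $d$ forms with algebraically independent limits.
\end{enumerate}
In this case, for any generators $u_1,\dots,u_r$ of $S$ there are a full-rank valuation $\val$ on $A$ with value semigroup $S$, a Khovanskii basis $b_1,\dots,b_r$ with $\val(b_i)=u_i$, and a linear form $\lambda$, such that $R$ is the Gr\"obner degeneration for the weights $\lambda(u_i)$.
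\end{theorem}

The degenerations in \cite{Bos18,Bos21,KMM} satisfy (ii), the form being the product of a Khovanskii basis. Condition (iii) is automatic if there are no Demazure roots. The next theorem shows that, beyond curves, no weaker hypothesis on the polytope suffices, even for Question~\ref{q2}.

\begin{theorem}\label{thm:poly}
For a lattice polytope $P$ the following are equivalent.
\begin{enumerate}[(i)]
\item Whenever $A$ degenerates to $\C[S]$ and $S$ has polytope $P$, some full-rank valuation on $A$ has value semigroup $S$.
\item Whenever $A$ degenerates to $\C[S]$ and $S$ has polytope $P$, the variety $\Proj\C[S]$ is a tropical limit of $\Proj A$.
\item $\dim P\le1$, or $P$ has no Demazure root.
\end{enumerate}
\end{theorem}

For $P$ without roots, (i) could also be deduced from Luna's theorem, whereas Theorem~\ref{thm:crit} shows that the given family is itself tropical. The main point of Theorem~\ref{thm:poly} is the necessity of (iii). The varieties used to prove it are not normal, but normal examples exist among the central objects of \cite{Bos18}.

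\begin{theorem}\label{thm:gr}
Let $k(n-k)\ge2$. The Pl\"ucker algebra of $\Gr(k,\C^n)$ has toric degenerations to infinitely many pairwise non-isomorphic normal toric varieties, none of which is a tropical limit of $\Gr(k,\C^n)$.
\end{theorem}

In particular, no valuation from a birational sequence or a cluster seed has one of them as its special fibre. The case of $\PP^2$ is the known one mentioned above. Our last theorem answers Question~\ref{q3}.

\begin{theorem}\label{thm:exist}
In every dimension $n\ge2$ there is a projective variety that has a toric degeneration but no tropical limit. Thus, for no polarization does it carry a homogeneous full-rank valuation with a finite Khovanskii basis. There is no such curve.
\end{theorem}

The varieties we construct for Theorem~\ref{thm:exist} are not normal, and we do not know whether normal ones exist. The four theorems are proved in \S\ref{sec:general}, \S\ref{sec:poly}, \S\ref{sec:gr} and \S\ref{sec:exist}, in this order.

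\section{General theory}\label{sec:general}

\subsection{Preliminary notions}\label{sec:prelim}

A \emph{graded domain} is a finitely generated domain $A=\bigoplus_{m\ge0}A_m\ne\C$ with $A_0=\C$. A \emph{form} is a nonzero homogeneous element.

\begin{definition}\label{def:deg}
A \emph{degeneration} of $A$ is a finitely generated graded $\C[t]$-subalgebra $R\subset A[t^{\pm1}]$, where $\deg t=0$, with $R_0=\C[t]$ and $R[t^{-1}]=A[t^{\pm1}]$. We say that $A$ \emph{degenerates to} the special fibre $R/tR$. The degeneration is \emph{toric} if $R/tR\cong\C[S]$ for a graded affine semigroup $S$. It is \emph{equivariant} if $R$ is spanned by elements $t^jf$ with $f\in A$.
\end{definition}

Each $R_m$ is a free $\C[t]$-module of rank $\dim A_m$, so $A$ and $R/tR$ have the same Hilbert function. If the $R_m$ are finite over $\C[t]$, finite generation of $R$ follows from that of $R/tR$. Indeed, by Nakayama's lemma it suffices to take lifts of generators of $R/tR$, together with generators of $A$ multiplied by a high power of $t$.

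For a form $f$ let $\ord f=\max\{j\mid t^{-j}f\in R\}$, and let $\lim f$ be the class of $t^{-\ord f}f$ in $R/tR$. If $R/tR$ is a domain, $\ord$ is a valuation on forms. If $R$ is equivariant, $R/tR$ is the associated graded algebra $\gr A$ of $\ord$.

Let $b_1,\dots,b_r$ be forms generating $A$, with ideal of relations $I$. For $w\in\Z^r$ the Gr\"obner degeneration
\[
R_w=\C[t][t^{-w_1}b_1,\dots,t^{-w_r}b_r]
\]
is equivariant with special fibre $\C[x_1,\dots,x_r]/\init_w(I)$. Initial forms collect the terms of lowest weight. The vector $w$ lies in the relative interior of a maximal prime cone exactly when $\init_w(I)$ is a toric ideal up to rescaling the variables.

For a graded affine semigroup $S$ we write $M$ for its group, $M_0\subset M$ for the sublattice of degree zero, and $\chi^u$ for the monomials. We identify a facet of $\cone(S)$ with the primitive linear form $\rho$ on $M$ that vanishes on it and is nonnegative on $S$. A \emph{Demazure root} of $\rho$ is an element $e\in M_0$ with $\rho(e)=-1$ and $\rho'(e)\ge0$ for all other facets $\rho'$. We say that $S$ \emph{has polytope} $P\subset\mathbb R^n$ if $M=\Z\times\Z^n$, graded by the first coordinate, and $\cone(S)$ is the cone over $\{1\}\times P$. In this case we recover the usual roots of $P$ \cite{Dem70}.

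Full-rank valuations $\val:A\setminus\{0\}\to(M,\prec)$ are taken to be homogeneous and to encode the degree. Their associated graded algebra is the algebra of the value semigroup \cite{KM19}.

\begin{lemma}\label{lem:rec}
Let $A'=\C[x_1,\dots,x_r]/(F_1,\dots,F_s)$ be a graded algebra with the Hilbert function of $A$. Let $\beta_i\in A[t^{\pm1}]$ be homogeneous of degree $\deg x_i>0$. Assume that the $\beta_i$ generate $A[t^{\pm1}]$ over $\C[t^{\pm1}]$, and that $F_j(\beta)\in t\,\C[t][\beta]$ for all $j$. Then $R=\C[t][\beta]$ is a degeneration of $A$ to $A'$.
\end{lemma}

\begin{proof}
There is a surjection $A'\to R/tR$, and the Hilbert functions agree.
\end{proof}

\begin{lemma}\label{lem:trans}
If $A$ degenerates to a domain $A'$ and $A'$ degenerates to $A''$, then $A$ degenerates to $A''$.
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be the two degenerations. Choose a graded linear section $A'\to R$, replace $t$ by $t^K$ in its values, and extend it to a $\C[t^{\pm1}]$-linear bijection $\sigma:A'[t^{\pm1}]\to A[t^{\pm1}]$. Then $\sigma(f)\sigma(g)-\sigma(fg)\in t^K\sigma(A'[t])$ for $f,g\in A'$. Let $N$ bound the degrees of generators of $A$ and of generators and relations of $A''$. For $K\gg0$ and $i+j\le N$ we obtain $\sigma(R'_i)\sigma(R'_j)\subset\sigma(R'_{i+j})$, with structure constants congruent modulo $t$ to those of $R'$. Apply Lemma~\ref{lem:rec} to bases of $\sigma(R'_1),\dots,\sigma(R'_N)$.
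\end{proof}

The next lemma is the construction of Caldero \cite{Cal02} and Anderson \cite{An13}, in the form we need.

\begin{lemma}\label{lem:val}
Let $\val$ be a full-rank valuation on $A$ with value semigroup $S$ and Khovanskii basis $b_1,\dots,b_r$. Fix finitely many forms $F$ and finitely many inequalities $u\prec u'$ in $M$. There is a linear form $\lambda:M\to\Z$ preserving these inequalities such that, for $w_i=\lambda(\val(b_i))$, the degeneration $R_w$ is tropical with special fibre $\C[S]$, and
\[
\ord F=\lambda(\val(F)),\qquad \lim F\in\C^*\chi^{\val(F)}.
\]
\end{lemma}

\begin{proof}
Rescale $b_i$ so that its class in $\gr_\val A=\C[S]$ is $\chi^{\val(b_i)}$. Choose a basis of $A$ consisting of monomials in the $b_i$ with distinct values. Expand in this basis the forms $F$ and the elements $G(b)$, where $G$ runs through finitely many binomial generators of the toric ideal. If $G$ has multidegree $u$, only values $\succ u$ occur in $G(b)$. Choose $\lambda$ preserving the order on the finitely many elements of $M$ involved, and apply Lemma~\ref{lem:rec} to $\beta_i=t^{-w_i}b_i$.
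\end{proof}

\subsection{The derivation of a degeneration}

\begin{lemma}\label{lem:der}
If a degeneration $R$ is not equivariant, then $R/tR$ has a nonzero locally nilpotent derivation $\partial$ of degree zero that annihilates all limits.
\end{lemma}

\begin{proof}
Let $\theta=t\,d/dt$ act on $A[t^{\pm1}]$. As $R$ is finitely generated, there is a least $k\ge0$ with $t^k\theta(R)\subset R$. If $k=0$, then $R$ is spanned by eigenvectors of $\theta$ and is equivariant. So $k\ge1$.

The derivation $\delta=t^k\theta$ preserves $tR$ and induces a derivation $\partial$ of $R/tR$, which is nonzero because $k$ is minimal. For $f\in A$ we have $\delta(t^{-j}f)=-jt^k\cdot t^{-j}f$, so $\partial$ annihilates limits. For each $m$ there is $c$ with $t^cA_m[t]\subset R_m\subset t^{-c}A_m[t]$. Hence $\delta^jR_m\subset t^{jk-2c}R_m$, which lies in $tR_m$ for large $j$.
\end{proof}

For normal $S$ the description of homogeneous derivations in the next proof is due to Demazure \cite{Dem70}, see also \cite{Lie10}.

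\begin{lemma}\label{lem:root}
Let $\partial\ne0$ be a locally nilpotent derivation of degree zero of $\C[S]$, and fix a group order on $M$. There is a facet $\rho$ with a Demazure root $e$ such that
\begin{enumerate}[(a)]
\item $u+e\in S$ for every $u\in S$ with $\rho(u)>0$;
\item the smallest exponent of every nonzero element of $\ker\partial$ lies on $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\partial$ into $M$-homogeneous components and let $\partial_e$ be the nonzero component of smallest multidegree $e\in M_0$. It is locally nilpotent and annihilates the smallest monomial of each element of $\ker\partial$. By the Leibniz rule $\partial_e\chi^u=\varphi(u)\chi^{u+e}$ for an additive map $\varphi:M\to\C$, and $u+e\in S$ if $u\in S$ and $\varphi(u)\ne0$.

By nilpotence, each $u\in S$ satisfies $\varphi(u)+j\varphi(e)=0$ for some integer $j\ge0$. So $\varphi(e)\ne0$, and $\rho=-\varphi/\varphi(e)$ takes nonnegative integer values on $S$, with $\rho(e)=-1$. This gives (a) and (b). The elements $u+\rho(u)e$, $u\in S$, lie in $S$ and generate $\ker\rho$, so $\rho$ is a facet. Any other facet $\rho'$ contains some $u\in S$ with $\rho(u)>0$, and then $\rho'(e)=\rho'(u+e)\ge0$.
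\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We show that each condition is equivalent to equivariance. Clearly (i) implies equivariance, and (ii) implies (iii). Suppose that $R$ is not equivariant and take $\partial$ from Lemma~\ref{lem:der}. Every vertex of a Newton polytope is its smallest exponent for some group order, so (iii) fails by Lemma~\ref{lem:root}. In characteristic zero a nonzero derivation cannot annihilate a transcendence basis, so (iv) fails too.

Now let $R$ be equivariant; this case is essentially the theorem of \cite{KMM}. The grading of $\gr A=\C[S]$ by $\ord$ is a one-parameter subgroup of the linear algebraic group of graded automorphisms of $\C[S]$. The torus $\Hom(M,\C^*)$ is maximal in this group, because its weight spaces are lines. After conjugation we may therefore assume that $\chi^u$ has order $\lambda(u)$ for a linear form $\lambda$. Choose forms $b_i$ with $\lim b_i=\chi^{u_i}$, and put $w_i=\lambda(u_i)$. The monomials in the $b_i$ span $\gr A$, and the filtration on each $A_m$ is finite. Hence the $b_i$ generate $A$ and $R=R_w$. The ideal $\init_w(I)$ is the toric ideal of the $u_i$, which proves (i). The form $b_1\cdots b_r$ gives (ii), and the $b_i$ give (iv).

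Finally, order $M$ first by degree, then by $\lambda$, and then by any group order. Sending a form $f$ to the smallest exponent of $\lim f$ defines the required valuation.
\end{proof}

\section{Polytopes}\label{sec:poly}

\subsection{The positive cases}

\begin{proposition}\label{prop:pos}
Assume that $A$ degenerates to $\C[S]$, and that $\dim A\le2$ or $\cone(S)$ has no Demazure root. Then $S$ is the value semigroup of a full-rank valuation on $A$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:crit} we may assume that the degeneration is not equivariant. Lemmas~\ref{lem:der} and~\ref{lem:root} give a facet $\rho$ with a root $e$. Thus $\dim A=2$ and $M_0=\Z e$. By Lemma~\ref{lem:root}(a), the map $(\deg,\rho)$ identifies $S$ with
\[
\{(m,j)\mid 0\le j<\dim A_m\}.
\]
Choose a smooth point $p$ of the curve $\Proj A$ outside the zeros of the countably many Wronskians of the linear systems $A_m$. The orders of vanishing of $A_m$ at $p$ are $0,\dots,\dim A_m-1$. So the valuation $(\deg,\ord_p)$ has value semigroup $S$.
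\end{proof}

\subsection{A degeneration for every root}\label{sec:constr}

Let $P$ have dimension at least two, and let $e$ be a Demazure root of a facet $\rho$. Let $B$ be the normal semigroup algebra of the cone over $P$, and $Y=\Proj B$. Choose a vertex of $P$ outside $\rho$, with monomial $x\in B_1$ and torus fixed point $p\in Y$. The chart $B[x^{-1}]_0$ is a semigroup algebra $\C[\Gamma]$. Let $\m$ be the maximal ideal of $p$ in it. Then $y=\chi^e$ lies in $\m$. We denote by $H$ the group of automorphisms of $Y$ fixing $p$. We shall pinch $Y$ at $p$ and move the pinching with the additive group of $e$.

Choose a bounded facet $Q$ of $\conv(\Gamma\setminus\{0\})$, and let $\ell$ be the linear form with $\ell|_Q=1$. Then $\ell\ge1$ on $\Gamma\setminus\{0\}$. Let $s$ be a sum of $k$ vertices of $Q$, with repetitions allowed, such that every vertex occurs and $s$ is not proportional to $e$. Let $u\ne0$ be a difference of two vertices of $Q$, with $\rho(u)\le0$. As $s$ is interior to $\cone(\Gamma)$, there is $r_0$ with $r_0s-2e\in\Gamma$ and $r_0s+u-e\in\Gamma$. For $r\gg0$ put
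\[
a=rs,\qquad b=a+u,\qquad N=rk,\qquad K=(r-r_0)k.
\]
From now on we compute in $O=\C[\Gamma]/\m^{N+1}$, where $(\m^K)^2=0$. For $|j|\le r$ the element $a+ju$ is a sum of $N$ vertices of $Q$, so $\chi^{a+ju}$ is a nonzero element of $\m^N$. For $f'\in\m^N$ set
\[
f=\chi^{a-2e}+\chi^{b-e}+f'\in\m^K .
\]
Then $yf=\chi^{a-e}+\chi^b$, $y^2f=\chi^a$ and $y^3f=0$. We obtain subalgebras of $O$, all of the same dimension,
\[
E=\C[y]\oplus\langle f,yf,y^2f\rangle,\qquad E_t=\C[y]\oplus\langle tf+\chi^b,yf,y^2f\rangle\quad(t\in\C).
\]
The algebra $E_0=\C[y]\oplus\langle\chi^b,\chi^{a-e},\chi^a\rangle$ is spanned by monomials.

Fix $m_0$ such that $B_m\to O$, $h\mapsto h/x^m$, is surjective for $m\ge m_0$. For a subalgebra $E'\subset O$ let
\[
A(E')=\C\oplus\bigoplus_{m\ge m_0}\{h\in B_m\mid h/x^m\in E'\}.
\]
This ring contains a power of every vertex monomial and a nonzero ideal of $B$. So it is finitely generated, with normalization $B$. In particular $A(E_0)=\C[S]$, where $S$ has polytope $P$. Put $X=\Proj A(E)$ and $X_0=\Proj A(E_0)$.

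\begin{lemma}\label{lem:flow}
The algebra $A(E)$ degenerates to $A(E_0)$.
\end{lemma}

\begin{proof}
The root defines automorphisms $\gamma_\tau(\chi^v)=(1+\tau y)^{\rho(v)}\chi^v$ of $B$ and of $O$. They preserve $\C[y]\subset O$. With $\kappa=1-\rho(u)>0$ we compute
\[
\gamma_\tau(f)=(1+\tau y)^{\rho(a)+2}\,(f-\kappa\tau\chi^b).
\]
Hence $\gamma_\tau(E)=E_t$ for $\tau=-1/(\kappa t)$. Since $\gamma_\tau(x)/x$ is a unit of $\C[y]\subset O$, also $\gamma_\tau(A(E))=A(E_t)$. The $A(E_t)$ form a subbundle of $B[t]$ in each degree, and $\gamma_{-1/(\kappa t)}$ trivializes this family over $\C[t^{\pm1}]$.
\end{proof}

\subsection{The special fibre is not a tropical limit}

We first adapt the familiar fact that an equivariant degeneration of a variety to itself is a product.

\begin{lemma}\label{lem:split}
If $X_0$ is a tropical limit of $X$, there are $g\in H$ and $\lambda\in\Hom(M_0,\Z)$ with $\init_\lambda(gE)=E_0$.
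\end{lemma}

\begin{proof}
After passing to a Veronese subring, we have an equivariant degeneration of a section ring $A'$ of $X$ such that $\gr A'$ is a section ring of $X_0$. Let $B'$ and $B''$ be the normalizations of $A'$ and $\gr A'$. They are section rings of $Y$, and we may assume that all four rings are generated in degree one. Let $\p'\subset B'$ and $\p''\subset B''$ be the ideals of $p$.

Extend $\ord$ to $B'$. If $c$ is a form in the conductor of $A'\subset B'$, then $\lim c$ multiplies the domain $\gr B'$ into $\gr A'$. Hence $\gr B'\subset B''$. In large degrees both $A'\subset B'$ and $\gr A'\subset B''$ have codimension $\dim O/E$. After another Veronese we therefore have $\gr B'=B''$. The ideal $\gr\p'$ has codimension one in each degree, so it is the ideal of a point of $Y$. Since $\gr A'\supset(\gr\p')^{N+1}$, the map $Y\to X_0$ is an isomorphism away from this point. Thus $\gr\p'=\p''$.

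Let $\mathfrak g'$ be the space of derivations of degree zero of $B'$ preserving $\p'$, and define $\mathfrak g''$ likewise. Both have dimension $\dim H+1$, because $\Pic Y$ is discrete. So the natural injection $\gr\mathfrak g'\to\mathfrak g''$ is bijective. In particular, the derivation that multiplies the part of order $j$ of $B''$ by $j$ lifts to an element of $\mathfrak g'$ preserving the filtration. The lift is diagonalizable and its eigenspaces split the filtration. This gives an isomorphism $\psi:(B',\p')\to(B'',\p'')$ such that $\gr A'$ is spanned by the lowest components of the elements of $\psi(A')$.

The grading by $\ord$ defines a $\C^*$-action on $X_0$. Maximal tori of its automorphism group are conjugate, so after changing the identification with $X_0$ we may assume that the action is given by some $\lambda\in\Hom(M_0,\Z)$. Let $g\in H$ be induced by $\psi$. Choose $h_0\in\psi(A')_1$ whose lowest component $\bar h_0$ is not in $\p''$. As $\p''$ is homogeneous for $\ord$, also $h_0\notin\p''$. For $m\gg0$, each monomial of $E_0$ equals $\bar h/\bar h_0^m$ in $O$, where $\bar h$ is the lowest component of some $h\in\psi(A')_m$. It is then the initial form of $h/h_0^m\in gE$. The lemma follows from $\dim E=\dim E_0$.
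\end{proof}

\begin{proposition}\label{prop:neg}
For $r\gg0$ and very general $f'\in\m^N$, the variety $X_0$ is not a tropical limit of $X$.
\end{proposition}

\begin{proof}
Write $V=E\cap\m^K=\C f\oplus U$, where
\[
U=\langle yf,y^2f\rangle\oplus(\C[y]\cap\m^K).
\]
The space $U$ does not depend on $f'$, and $\dim U\le r_0k+3$. Suppose that $\init_\lambda(gE)=E_0$. Since $E+\m^K=E_0+\m^K$, comparing dimensions gives $\init_\lambda(gV)=E_0\cap\m^K$. Choose $h_a,h_b\in gV$ with initial forms $\chi^{a-e}$ and $\chi^b$.

\smallskip
\emph{Claim:} One of $h_a,h_b$ lies outside $gU$ and has an initial form of weight at least $\lambda(a)-|\lambda(u)|$.

\smallskip
\emph{Proof of claim:} If $h_b\notin gU$ we are done, so let $h_b\in gU$. Choose $z\in gE\cap\m$ with initial form $y$, and write $z=g(\phi(y)+v)$ with $\phi(0)=0$ and $v\in\C[y]f$. The $\m$-adic order of $z$ is at most that of $y$, which is less than $K$. Hence $\phi'(0)\ne0$. Let $J$ be the set of $j$ with $0\ne y^j\in\m^K$. For $r\gg0$ all $j\in J$ are at least $4$, so $z^j=g(\phi(y)^j)$. These powers form a basis of $g(\C[y]\cap\m^K)$, with initial forms $y^j$.

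Multiplication by $z$ acts on $gV$ as multiplication by $g(\phi(y))$. Thus $zh_a\in gU$, and its initial form is $\chi^a$. Comparing initial forms, we see that $h_a,zh_a,h_b$ and the $z^j$, $j\in J$, form a basis of $gV$. Therefore $h_a\notin gU$, and $gU$ is spanned by $zh_a$, $z^2h_a$ and the $z^j$. So for some $\beta\in\C$ the element $h_b-\beta z^2h_a$ is a combination of $zh_a$ and the $z^j$. Its initial form does not involve $\chi^b$. Consequently $z^2h_a$ has a term of weight at most $\lambda(b)$. All its terms have weight at least $\lambda(a)+\lambda(e)$, so $\lambda(e)\le\lambda(u)$. This gives $\lambda(a-e)\ge\lambda(a)-|\lambda(u)|$ and proves the claim.

\smallskip
Up to a scalar, the element in the claim is $g(f+q)$ with $q\in U$. Choose $\varepsilon=\pm1$ with $\lambda(\varepsilon u)\le0$. By the claim, none of the monomials $\chi^{a+\varepsilon ju}$, $2\le j\le r$, occurs in $g(f+q)$. For fixed $(g,q,\varepsilon)$ these are $r-1$ independent affine conditions on $f'$, because $g$ acts invertibly on $\m^N$. The group $H$ has finite dimension and countably many components. If $r-1>\dim H+r_0k+3$, a very general $f'$ therefore satisfies the conditions for no $(g,q,\varepsilon)$. Now apply Lemma~\ref{lem:split}.
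\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Proposition~\ref{prop:pos} gives (iii)$\Rightarrow$(i), and Lemma~\ref{lem:val} gives (i)$\Rightarrow$(ii). If (iii) fails, then (ii) fails by Lemma~\ref{lem:flow} and Proposition~\ref{prop:neg}.
\end{proof}

\section{Grassmannians}\label{sec:gr}

Let $X=\Gr(k,\C^n)$ have dimension at least two, and let $A$ be its Pl\"ucker algebra. We shall attach a Markov triangle to a face of the Gelfand--Tsetlin polytope.

\subsection{Preliminary notions}

\begin{lemma}\label{lem:hyp}
Let $\mathcal O$ be $\C[t]$, or the local ring of a smooth curve with uniformizer $t$. Let $\mathcal X\to\Spec\mathcal O$ be flat and projective, trivialized with fibre $X$ for $t\ne0$, and with normal toric special fibre $X_0$. Let $\mathcal H$ be the closure of a constant hyperplane section, and $D=\mathcal H|_{X_0}$. Then $nD\sim-K_{X_0}$, and $R=\bigoplus_mH^0(\mathcal X,m\mathcal H)$ satisfies $R/tR=\bigoplus_mH^0(X_0,mD)$.
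\end{lemma}

\begin{proof}
The scheme $\mathcal X$ is normal and $X_0$ is a principal prime divisor, so $\Cl(\mathcal X)=\Z\mathcal H$. Hence $K_{\mathcal X}\sim-n\mathcal H$, and $\mathcal H$ is $\Q$-Cartier and ample. Adjunction on the smooth locus of $X_0$ gives the first assertion. The $\Q$-Gorenstein toric variety $X_0$ is klt, hence so is $\mathcal X$ by inversion of adjunction \cite[Theorem~5.50]{KoM98}. On a klt variety the sheaf of a $\Q$-Cartier Weil divisor is Cohen--Macaulay \cite[Corollary~5.25]{KoM98}, so $\mathcal O(m\mathcal H)$ restricts to $\mathcal O(mD)$. All sections lift, because a nef $\Q$-Cartier divisor on a projective toric variety has no higher cohomology \cite[Theorem~9.2.3]{CLS11}.
\end{proof}

A \emph{Markov triple} is a solution of $a^2+b^2+c^2=3abc$ in positive integers. Its entries are pairwise coprime. By \cite{HP10}, the plane $\PP(a^2,b^2,c^2)$ is the special fibre of a flat projective family over a smooth curve with general fibre $\PP^2$. The generic fibre is trivial by Tsen's theorem. In Lemma~\ref{lem:hyp} we then have $D=\mathcal O(abc)$. Completing $R$ at $t$ and intersecting with Laurent polynomials, we see that the polynomial ring in three variables degenerates to $\C[S'']$, where
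\[
S''=\{u\in\Z_{\ge0}^3\mid \deg u:=(a^2u_1+b^2u_2+c^2u_3)/abc\in\Z\}.
\]
The facets of $S''$ are the three coordinates, which we denote by the letter $\beta$. They all take the value one at $\omega''=(1,1,1)$, of degree three.

We use only triples with $a,b,c\ge3$ and $\gcd(abc,n)=1$. There are infinitely many. Indeed, the map $(a,b,c)\mapsto(b,c,3bc-a)$ is bijective modulo $n$, so the orbit of $(1,1,1)$ returns infinitely often to $(1,1,1)$ modulo $n$, while its entries tend to infinity.

By \cite{GL96}, $A$ degenerates to the Hibi ring \cite{Hib87} of the lattice of order ideals of the poset $\Pi=[k]\times[n-k]$. The variables of the empty and the full ideal occur in no relation. So this ring is $\C[S'][z_1,z_2]$, where
\[
S'=\{u:\Pi\to\Z\text{ order-preserving}\mid u(\min\Pi)=0\},\qquad\deg u=u(\max\Pi).
\]
The algebra $\C[S']$ is generated in degree one with quadratic relations. Its facets, denoted by the letter $\alpha$, are the differences of values along the cover relations of $\Pi$. They take the values $0$ and $1$ in degree one. They all take the value one at the rank function $\omega'$, of degree $n-2$.

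\subsection{The construction}

Choose $\xi'\in S'$ and $\xi''\in S''$ of degree one. Let $M'$ and $M''$ be the groups of $S'$ and $S''$, and let $S$ be the image of $S'\oplus S''$ in the lattice
\[
M=(M'\oplus M'')/\Z(\xi',-\xi'').
\]
We write $\xi\in S$ for the common image of $\xi'$ and $\xi''$, and put $X_0=\Proj\C[S]$.

\begin{proposition}\label{prop:amalg}
The algebra $A$ degenerates to $\C[S]$, and $X_0$ is normal. Every Weil divisor $D$ on $X_0$ with $nD\sim-K_{X_0}$ satisfies $\bigoplus_mH^0(X_0,mD)\cong\C[S]$.
\end{proposition}

\begin{proof}
The ring $\C[S']$ is free over $\C[x]$, $x=\chi^{\xi'}$, with basis the monomials not divisible by $x$. Hence $\C[S]=\C[S']\otimes_{\C[x]}\C[S'']$. Let $R''$ be the above degeneration to $\C[S'']$, and map $x$ to a lift of $\chi^{\xi''}$ that belongs to a $\C[t]$-basis of $R''_1$. Then $\C[S']\otimes_{\C[x]}R''$ is a degeneration of $\C[S'][z_1,z_2]$ to $\C[S]$. Lemma~\ref{lem:trans} gives the first assertion.

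The dual of $\cone(S)$ is a hyperplane section of the product of the two dual cones. So its rays are generated by
\[
(\alpha,0)\ \text{ for }\alpha(\xi')=0,\qquad (\beta(\xi'')\alpha,\beta)\ \text{ for }\alpha(\xi')=1\text{ and all }\beta.
\]
Suppose that these forms are nonnegative at an element of $M$. Represent it by $(u',u'')$ with $\min\{\alpha(u')\mid\alpha(\xi')=1\}=0$. Then $u'\in S'$, and an $\alpha$ attaining the minimum shows that $u''\in S''$. So $S$ is saturated.

Each of the forms is primitive on $M_0$. For the first kind this holds because it vanishes at $\xi$, and for the second because $a,b,c$ are pairwise coprime. Hence $\C[S]=\bigoplus_mH^0(X_0,mD_0)$ for the Weil divisor $D_0=\sum_\rho\rho(\xi)D_\rho$, where the $D_\rho$ are the boundary divisors. All the forms take the value one at $\omega'+\omega''-\xi$, which has degree $n$. Therefore $nD_0\sim\sum_\rho D_\rho\sim-K_{X_0}$.

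It remains to show that $\Cl(X_0)$ has no $n$-torsion. A torsion class is represented by some $\tau\in M_0\otimes\Q$ at which all the forms are integral. Write $\tau=(u',u'')$ with $\alpha(u')=0$ for one $\alpha$ with $\alpha(\xi')=1$. Then $u''\in\Z^3$, so $abc\,u''\in M''$. Moreover $\beta(\xi'')\alpha(u')\in\Z$ for all $\alpha$ and $\beta$. As $abc$ is an integer combination of the $\beta(\xi'')$, all $\alpha$ are integral at $abc\,u'$, so $abc\,u'\in M'$. Thus the torsion is annihilated by $abc$, which is prime to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
Suppose that $X_0$ is a tropical limit of $X$. Apply Lemma~\ref{lem:hyp} to the corresponding equivariant family. By Proposition~\ref{prop:amalg} we obtain an equivariant degeneration of $A$ to $\C[S]$. We use Theorem~\ref{thm:crit} with the generating set formed by the elements of degree one of $S'$ and the Hilbert basis of $S''$. It gives a presentation $A=\C[x_u]/I$ and a linear form $\lambda$ such that the initial ideal for the weights $\lambda(u)$ is the toric ideal of $S$. Hence $I$ is generated by homogeneous polynomials whose initial forms are quadrics of $\C[S']$ or binomials of $\C[S'']$.

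The rays of $S''$ are generated by $(bc,0,0)$, $(0,ac,0)$ and $(0,0,ab)$, of degrees $a,b,c$. Let $g$ be one of these for which $\lambda(g)/\deg g$ is minimal. No power of $x_g$ occurs in a generator of degree two, as $\deg g\ge3$. Consider a generator whose initial form is a binomial of multidegree $u\in S''$. A power of $x_g$ of the same degree has weight at most $\lambda(u)$, so it could only occur in the initial form. It does not occur there, because a multiple of $g$ has only one expression in the Hilbert basis.

So the point with $x_g=1$ and all other coordinates zero lies in $\Spec A$. All elements of $A_1$ vanish at it and $x_g$ does not. This is impossible, since $A$ is generated in degree one.

Finally, $\xi'$ spans a ray of $\cone(S')$, so $\cone(S'')$ is a face of $\cone(S)$. Thus $S$ has primitive ray generators of degrees $a,b,c$, and the Cartier index of $-K_{X_0}\sim nD_0$ is divisible by $abc$. Varying the triple, we obtain infinitely many non-isomorphic varieties $X_0$.
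\end{proof}

\section{Varieties without tropical limits}\label{sec:exist}

We construct a surface on which only finitely many points can be the centre of a valuation with a finite Khovanskii basis. Gluing each of them to another point excludes all such valuations, while a toric degeneration survives.

\subsection{The surface}

Let $C_1,C_2$ be smooth projective curves of genus at least two, with cyclic covers $f_i:C_i\to\PP^1$ of degrees $2$ and $3$, whose Jacobians satisfy $\Hom(J_1,J_2)=0$. For example, fix $C_2$ and take $C_1$ very general of genus two. Let $p_i$ be a ramification point of $f_i$. The set
\[
T_i=\{q\in C_i\mid q-p_i\text{ is torsion in }J_i\}
\]
is finite by Raynaud's theorem \cite{Ray83}. Choose coordinates on $\PP^1$ such that $f_i(p_i)=0$ and such that the fibres over $\infty$ are unramified and disjoint from $T_i$. Denote these fibres by $\{P_1,P_2\}$ and $\{Q_1,Q_2,Q_3\}$.

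Let $\tilde Y$ be the blow-up of $C_1\times C_2$ at the points $(P_i,Q_j)$, with exceptional curves $E_{ij}$. The morphism $(x_0:x_1:x_2)=(1:f_1:f_2)$ has a Stein factorization $\tilde Y\to Y\to\PP^2$. The first map contracts the strict transforms of $C_1\times\{Q_j\}$ and $\{P_i\}\times C_2$, and it is an isomorphism over $\{x_0\ne0\}$. Let $L$ and $\tilde L$ be the pullbacks of $\mathcal O(1)$ to $Y$ and $\tilde Y$, and let $B=\bigoplus_mH^0(Y,mL)$. The equations $x_1=x_2=0$ cut out the point $p=(p_1,p_2)$ with multiplicity six.

\begin{lemma}\label{lem:pic}
The pullback to $\tilde Y$ of any line bundle on $Y$ is a multiple of $\tilde L$.
\end{lemma}

\begin{proof}
We first check that the $Q_j$ are linearly independent in $\Pic C_2$. The deck transformation makes $J_2$ a module over $\Z[\zeta]$, with $\zeta$ a primitive cube root of unity. A relation $\sum n_jQ_j\sim0$ gives $\sum n_j=0$ and, with suitable numbering, $(\sum n_j\zeta^{j-1})(Q_1-p_2)=0$. A nonzero element of $\Z[\zeta]$ divides a nonzero integer, and $Q_1\notin T_2$. So $\sum n_j\zeta^{j-1}=0$. Hence the $n_j$ are equal and therefore zero. The same argument applies to the $P_i$.

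Since $\Hom(J_1,J_2)=0$, the pullback has the form $N_1\boxtimes N_2-\sum\gamma_{ij}E_{ij}$. It is trivial on the contracted curves, so $N_1\sim\sum_i\gamma_{ij}P_i$ for each $j$ and $N_2\sim\sum_j\gamma_{ij}Q_j$ for each $i$. By independence all $\gamma_{ij}$ are equal to one integer $\gamma$, and the bundle is $\gamma\tilde L$.
\end{proof}

Put $z=x_1-x_2$. Choose a finite set $\Theta\subset\{x_0\ne0\}\subset Y$ that contains $T_1\times T_2$ and on which $z/x_0$ takes each of its values at least twice. Let $I_\Theta\subset B$ be its ideal, and define
\[
A=\C[x_0,z]+I_\Theta,\qquad X=\Proj A.
\]
The forms of positive degree in $A$ have no common zero on $Y$, so $B$ is finite over $A$ and $A$ is finitely generated. The map $Y\to X$ is the normalization. It identifies the points of $\Theta$ with the same value of $z/x_0$.

\begin{proposition}\label{prop:has}
The algebra $A$ has a toric degeneration.
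\end{proposition}

\begin{proof}
On the curve $Z=\{z=0\}\subset Y$ the form $x_1$ vanishes only at $p$. So every component of $Z$ passes through $p$, where $Z$ has the local equation $u^2=v^3$. Hence $Z$ is irreducible and generically reduced. As $B$ is normal, $B/zB$ is a domain. On it the valuation $(\deg,\ord_p)$ has a value semigroup $S\subset\{(m,j)\mid0\le j\le6m\}$ containing $(1,0)$ and $(1,6)$. So $S$ is finitely generated. Lift a Khovanskii basis to forms $b_1=x_0,b_2,\dots,b_r\in B$, and take weights $w_i$ from Lemma~\ref{lem:val}.

We combine this with a degeneration to the cone over $Z$, as in \cite{KMM}, but we let the curve move with $t$. For $K'\gg K\gg0$ put
\[
\beta_i=t^{-w_i}b_i,\qquad z'=t^{-K'}(z+t^Kx_0),\qquad R=\C[t][\beta_1,\dots,\beta_r,z'].
\]
Each of finitely many defining binomials $F$ of $\C[S]$ satisfies $F(\beta)\in tR+t^{-c}zR$, with $c$ independent of $K$ and $K'$. Moreover $z\in t^{K+w_1}R$. By Lemma~\ref{lem:rec}, $R$ is a degeneration of $B$ to $B'=\C[S][z']$.

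The special fibre of $R\cap A[t^{\pm1}]$ is a subalgebra $A'\subset B'$, and it contains $z'$. Evaluate forms at $\theta\in\Theta$ by setting $x_0=1$. Then $z'(\theta)=t^{-k}\epsilon$, where $k\ge K'-K$ and $\epsilon\in\C[t]$ has $\epsilon(0)\ne0$. For $m=\deg b_i$ the element
\[
\epsilon^m\beta_i-t^{km}\beta_i(\theta)\,z'^{\,m}\in R
\]
vanishes at $\theta$ and is congruent to $\epsilon(0)^m\beta_i$ modulo $t$. The product of these elements over all $\theta$ lies in $I_\Theta[t^{\pm1}]$. Hence $A'$ contains the monomial ideal $J\subset B'$ generated by the $\beta_i^{|\Theta|}$.

The ring $B'$ is finite over $\C[z']+J$, so every algebra between the two is finitely generated. This applies to $A'$, so $A$ degenerates to $A'$. It also applies to the initial algebra of $A'$ for a monomial order on $B'$, so $A'$ has a toric degeneration by Lemma~\ref{lem:val}. We conclude with Lemma~\ref{lem:trans}.
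\end{proof}

\subsection{Centres of valuations}

The first step of the following proof extends the torsion obstruction for curves in \cite{An13,KMM}.

\begin{proposition}\label{prop:none}
For $n\ge2$ the variety $X'=X\times\PP^{n-2}$ has no tropical limit.
\end{proposition}

\begin{proof}
Put $Y'=Y\times\PP^{n-2}$ and $\tilde Y'=\tilde Y\times\PP^{n-2}$, with projections $\pi_i:\tilde Y'\to C_i$. Suppose that $X'$ has a tropical limit. By Theorem~\ref{thm:crit}, after passing to a Veronese subring, the section ring $A'$ of a very ample line bundle $L'$ has a full-rank valuation $\val$ with a Khovanskii basis $b_0,\dots,b_r$ of degree one. We may assume $\val(b_0)\prec\val(b_i)$ for $i\ge1$. On the function field $\val$ has rational rank $n$, so its centre on $\tilde Y'$ is a closed point $y$.

\smallskip
\emph{Step 1: $y\in T_1\times T_2\times\PP^{n-2}$.} Choose an affine neighbourhood of $y$, with coordinate functions $F_j/G$ that vanish at $y$. Here $F_j,G\in A'$ are forms, and we arrange that $\{G\ne0\}\subset X'$ is isomorphic to its preimage in $\tilde Y'$ and lies in this neighbourhood. Lemma~\ref{lem:val}, applied to the $F_j$ and $G$, gives $\lambda$ and $w$ with $\lambda(\val(F_j/G))>0$. The fibres $X'_t=t^{-w}X'\subset\PP^r$ of $R_w$ converge to a toric variety $X'_0$.

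A general linear subspace $\Lambda$ of codimension $n$ meets $X'_0$ in finitely many points, all in the dense torus. The monomial $\lim G$ does not vanish at them. For small $t\ne0$ the set $\Lambda\cap X'_t$ is finite and close to these points. Hence, on the zero-cycle $Z_t=X'\cap t^w\Lambda$, we have $G\ne0$ and
\[
F_j/G=O\big(|t|^{\lambda(\val(F_j/G))}\big).
\]
So $Z_t$ can be viewed as a cycle on $\tilde Y'$, and all its points converge to $y$.

These cycles all represent $c_1(L')^n$ on $\tilde Y'$. Therefore the class of $\pi_{i*}Z_t$ in $\Pic C_i$ is constant, and by continuity it equals $(\deg Z_t)\,\pi_i(y)$. By Lemma~\ref{lem:pic}, the pullback of $L'$ is a combination of $\tilde L$ and the hyperplane class of $\PP^{n-2}$. So the same class is a multiple of $\pi_{i*}c_1(\tilde L)^2=6p_i$. Thus $\pi_i(y)\in T_i$.

\smallskip
\emph{Step 2: the centre is not a glued point.} By Step 1 we may regard $y$ as a smooth point of $Y'$, and there is a smooth point $y'\ne y$ with the same image in $X'$. This image is the centre $(1:0:\dots:0)$ of $\val$, so $b_1,\dots,b_r$ vanish at $y'$. Choose $s\in H^0(Y',mL')$, for some $m$, with $s(y)=0\ne s(y')$. Then $\val(s/b_0^m)\succ0$. Let $c$ be a form in the conductor of $A'$ in its normalization.

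Apply Lemma~\ref{lem:val} again, now to $c$ and $cs$, and subtract a multiple of the degree from $\lambda$. We obtain a degeneration $R_w$ with $w_0=0$, with $w_i>0$ for $i\ge1$, and with $\ord(cs)>\ord c$. Since $\ord$ is a valuation, the forms $cs^j\in A'$ satisfy $\ord(cs^j)\to\infty$. They are therefore combinations of monomials in the $b_i$ whose weights tend to infinity. So they lie in arbitrarily high powers of $(b_1,\dots,b_r)$, and their order of vanishing at $y'$ is unbounded. But this order equals that of $c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The Segre product of the degeneration from Proposition~\ref{prop:has} with a polynomial ring is a toric degeneration of $X\times\PP^{n-2}$. This variety has no tropical limit by Proposition~\ref{prop:none}, and the statement on valuations follows from Lemma~\ref{lem:val}. For curves, apply Proposition~\ref{prop:pos} and Lemma~\ref{lem:val}.
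\end{proof}

\end{document}
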